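\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title[Classification of all uniform triangulations of the root polytope]
{Classification of all uniform triangulations of the boundary
of the full root polytope of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triangulation of the boundary of the full root polytope $P_n$ is uniform
if being a face depends only on the relative order of the indices involved.
Ehrenborg, Hetyei and Readdy showed that up to symmetry there are fifteen
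uniform triangulations that are flag. We remove the flag hypothesis and
classify all uniform triangulations in every dimension. Their number is
asymptotic to $3n^2/(2\pi^2)$. Most of them come from rotation numbers of
circle maps and are indexed by Farey fractions and Farey intervals. We
determine the isomorphism types of the new triangulations and decide which
uniform triangulations are regular. We also describe all triangulations in
which only the edges are required to be uniform.
\end{abstract}

\maketitle

\section{Introduction}

The full root polytope $P_n$ is the convex hull of the roots $e_j-e_i$ of
type $A_n$. Its best known triangulations are given by rules that refer
only to the relative order of indices. Such rules go back to the work of
Gelfand, Graev and Postnikov~\cite{GGP} on the positive roots, and were
studied for $P_n$ in~\cite{ABHPS,EHR_Simion,Hetyei}. Ehrenborg, Hetyei and
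Readdy~\cite{EHR} classified the \emph{flag} triangulations of the boundary
$\partial P_n$ that are uniform in this sense. For $n\geq5$ there are $34$
of them, or fifteen up to symmetry. The flag hypothesis makes the problem
finite, since a uniform flag triangulation is specified by six binary
choices. What happens without it?

We give the complete answer for every $n$. Put
\[
K=\lfloor (n+1)/2\rfloor \qquad\text{and}\qquad
\Phi(K)=\varphi(1)+\varphi(2)+\cdots+\varphi(K),
\]
where $\varphi$ is Euler's function. For even $n\geq4$ there are exactly
$32+2K+2\Phi(K)$ uniform triangulations, and for odd $n\geq7$ a term
$\varphi(K)$ must be added. The largest new family depends on a real
parameter, which plays the role of a rotation number. In particular, there
are uncountably many uniform ways to triangulate all the $\partial P_n$
simultaneously. Exactly $40$ of them are regular in every dimension, and
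these include all the flag ones.

Our notion of uniformity concerns all faces. One may ask for less, namely
that only the edges be uniform. We classify these triangulations too. For
$34$ choices of the edges nothing new appears. For the six other possible
choices the triangulations correspond to order ideals, and their number can
be doubly exponential in $n$.

As in~\cite{EHR}, we study a triangulation through the matchings it
contains, an approach due to Oh and Yoo~\cite{Oh_Yoo}. The division into
three classes, the encoding by words and the excess degree are taken
from~\cite{EHR}. The closest earlier non-flag examples known to us are the
Dyck path triangulation of a product of two simplices and its flipped
version, due to Ceballos, Padrol and Sarmiento~\cite{CPS}. They appear on
one facet of $P_n$ when $n$ is odd and the rotation number is at most $1/K$.

Section~\ref{s_prelim} contains preliminaries. In Section~\ref{s_class} we
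state the classification and reduce it to three cases, recovering the
theorem of~\cite{EHR} on the way. These cases are settled in
Sections~\ref{s_nest} and~\ref{s_rot}. Isomorphism types, regularity and
triangulations with uniform edges are the subjects of
Sections~\ref{s_iso}, \ref{s_reg} and~\ref{s_edges}. Some remarks and
questions close the paper.

\section{Preliminaries}
\label{s_prelim}

\subsection{The root polytope}

We write the vertex $e_j-e_i$ of $P_n\subset\mathbb{R}^{n+1}$ as an
\emph{arrow} $(i,j)$ with \emph{tail} $i$ and \emph{head} $j$. It is
\emph{forward} if $i<j$ and \emph{backward} otherwise. Let $V_n$ be the set
of arrows on the \emph{nodes} $1,\ldots,n+1$. The \emph{length} of $(i,j)$
is the number in $\{1,\ldots,n\}$ congruent to $j-i$ modulo $n+1$. When we
say that arrows meet, are disjoint or contain something, we refer to the
real intervals between their two nodes.

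A set of arrows is \emph{admissible} if no node is both a tail and a head.
The proper faces of $P_n$ are the convex hulls of the sets $I\times J$ with
$I\cap J=\emptyset$; see~\cite[Section~2]{EHR}. Thus every point
$z\in\partial P_n$ is a convex combination of arrows with admissible
support. We call such a combination a \emph{representation} of $z$. In it,
the arrows at node $i$ have total weight $|z_i|$, and the sign of $z_i$
tells whether $i$ is a tail or a head. A \emph{triangulation} of
$\partial P_n$ is a simplicial complex of admissible subsets of $V_n$ such
that every point of $\partial P_n$ has exactly one representation supported
on a face.

For a generic \emph{height function} $c:V_n\to\mathbb{R}$, the supports of
the representations of least total height form a triangulation. Such
triangulations are called \emph{regular}; see~\cite{DRS}. A non-generic
height function will tacitly be replaced by a sufficiently small generic
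perturbation.

\subsection{Triangulations and matchings}

A \emph{matching} is a set of arrows no two of which share a node. We
denote its tails by $t_1<\cdots<t_k$ and its heads by $h_1<\cdots<h_k$. Its
\emph{word} is obtained by reading the nodes in increasing order, writing
$T$ for a tail and $H$ for a head. The next two lemmas are known;
compare~\cite[Lemma~12.6]{Postnikov}, \cite{Oh_Yoo} and~\cite{SZ}. We
include the short proofs.

\begin{lemma}
\label{l_cycle}
Given two different representations of a point, there are two different
matchings with the same tails and heads, one in each support.
\end{lemma}
\begin{proof}
The difference of the two weightings sums to zero at each node. Follow
arrows of positive and negative difference in turn until a cycle closes.
\end{proof}

\begin{lemma}
\label{l_match}
Let $\triangle$ be a triangulation and let $I,J$ be disjoint nonempty sets
of nodes.
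\begin{enumerate}[(a)]
\item If $|I|=|J|$ then exactly one matching from $I$ onto $J$ is a face.
\item An admissible set is a face if all matchings contained in it are faces.
\item If $|I|=|J|+1$ then one face contains, for every $i\in I$, the
matching in $\triangle$ from $I-\{i\}$ onto $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the face supporting the barycenter of $I\times J$. Comparing
weights, any $r$ heads are joined in $\tau$ to at least $r|I|/|J|$ tails.
Hall's theorem gives the existence in (a), and shows that $\tau$ works
in (c). Uniqueness in (a) holds because all matchings from $I$ onto $J$ have
the same barycenter. If an admissible set is not a face, its barycenter has
a second representation, supported on a face. By Lemma~\ref{l_cycle}
and (a), the set then contains a matching that is not a face.
\end{proof}

In particular, two triangulations are equal as soon as every matching in the
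first belongs to the second.

\begin{definition}
A \emph{copy} of a set of arrows is its image under an increasing relabeling
of the nodes that it uses. A triangulation is \emph{uniform} if every copy in
$V_n$ of a face is a face.
\end{definition}

For flag triangulations this is the definition in~\cite{EHR}. The next lemma
shows that for constructions that work in all dimensions at once, the
linkage axiom of~\cite{Oh_Yoo} need not be checked.

\begin{lemma}
\label{l_blow}
Let $\M$ be a class of matchings with real nodes, closed under taking subsets
and copies. Suppose that for any disjoint finite sets $I,J$ of equal size,
$\M$ contains exactly one matching from $I$ onto $J$. Then for each $n$ the
admissible subsets of $V_n$ all of whose matchings lie in $\M$ form a uniform
triangulation of $\partial P_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l_cycle} no point has two representations supported on faces.
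The points having one form a closed set, so it suffices to represent each
rational point $z\in\partial P_n$. Choose $k\geq1$ with $kz$ integral.
Replace each node $i$ by $k|z_i|$ nodes close to $i$, which are tails if
$z_i<0$ and heads if $z_i>0$. Take the matching $\sigma\in\M$ on the new
nodes, give its arrows weight $1/k$, and merge the nodes again. The result
represents $z$. Each matching in its support is a copy of a subset of
$\sigma$, so the support is a face.
\end{proof}

\section{Classifying uniform triangulations of the root polytope}
\label{s_class}

\subsection{The classification}

Two tails and two heads carry two matchings, the diagonals of a square face
of $P_n$. For the words $THTH$ and $HTHT$ the two arrows either nest or are
disjoint. For $THHT$ and $HTTH$ they either cross or are disjoint. For $TTHH$
and $HHTT$ they either nest or cross. A \emph{system of rules} selects one
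alternative for each of the six words. A set of arrows, or a triangulation,
\emph{obeys} the rules if all its two-element matchings are of the selected
kind. Every uniform triangulation obeys some system.

Following~\cite{EHR}, we single out three classes, consisting of $4$, $4$ and
$32$ systems.
\begin{description}
\item[Lex] Neither $THTH$ nor $HTHT$ nests, and neither $THHT$ nor $HTTH$
crosses.
\item[Revlex] Both $THTH$ and $HTHT$ nest, and both $THHT$ and $HTTH$ cross.
\item[Simion] Exactly one of $THTH$ and $HTHT$ nests.
\end{description}
Reversing all arrows gives the \emph{dual} of a triangulation or a system.
Passing to the dual if necessary, \emph{we always assume in the Simion class
that $HTHT$ nests and $THTH$ does not.} Among these systems, the four in
which both $THHT$ and $HTTH$ cross are denoted by $NN$, $NC$, $CN$ and $CC$.
The first letter records whether $TTHH$ nests or crosses, and the second does
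the same for $HHTT$. We call $NC$, $CN$, $CC$ and their duals
\emph{exceptional}.

A matching is \emph{alternating} if its word is $(TH)^k$ or $(HT)^k$. For
$0\leq s<k$ let $A(k,s)$ denote a matching with word $(TH)^k$ and arrows
$(t_i,h_{i+s})$, with indices modulo $k$. For $0<s\leq k$ define $B(k,s)$ in
the same way with the word $(HT)^k$. Both have $s$ backward arrows. For
instance,
\[
A(3,1)=\{(1,4),(3,6),(5,2)\},\qquad B(3,2)=\{(2,5),(4,1),(6,3)\}.
\]

\begin{definition}
The \emph{profile} of a uniform triangulation is the sequence
$(a_k,b_k)_{1\leq k\leq K}$, where $a_k$ and $b_k$ are the numbers of
backward arrows in its matchings with words $(TH)^k$ and $(HT)^k$. The
\emph{profile of slope $\theta$} is
\[
(a_k,b_k)=(\lfloor k\theta\rfloor,\lceil k\theta\rceil).
\]
For $p$ coprime to $K$, the \emph{twisted profile of slope $p/K$} is obtained
from the profile of slope $p/K$ by replacing its last entry $(p,p)$ with
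$(p-1,p+1)$.
\end{definition}

\begin{theorem}
\label{t_main}
Let $n\geq4$. The rules of a uniform triangulation of $\partial P_n$ belong
to the lex, revlex or Simion class. Each of the $34$ non-exceptional systems
in these classes is obeyed by exactly one triangulation, which is uniform and
flag. For the exceptional systems the profiles of uniform triangulations are
exactly the following.
\begin{enumerate}
\item For $NC$: slope $1/(K+1)$ and, if $n=5$, the twisted profile of slope
$1/3$.
\item For $CN$: the slopes $1/m$ with $m=3,4,\ldots,K+1$.
\item For $CC$: all slopes $0<\theta<1/2$ and, if $n$ is odd, the twisted
profiles of the slopes $p/K$ with $0<p<K/2$ and $\gcd(p,K)=1$.
\end{enumerate}
In each of these cases the triangulation is unique. Its faces are the
admissible sets that obey the rules and whose alternating matchings have the
number of backward arrows prescribed by the profile. For $n\geq5$ it is not
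flag.
\end{theorem}

For $n\leq2$ there is only one triangulation. For $n=3$ each of the $64$
systems gives one, since $P_3$ has six square facets, one for each word.

The fractions with denominator at most $k$ cut $(0,1)$ into points and open
intervals, which we call the \emph{cells of order $k$}. Two slopes give the
same first $k$ entries of the profile exactly when they lie in the same cell
of order $k$. There are $\Phi(K)-1$ cells of order $K$ in $(0,1/2)$. Taking
duals into account, we obtain the following count.

\begin{corollary}
For $n\geq4$ the number of uniform triangulations of $\partial P_n$ is
\[
32+2K+2\Phi(K)+
\begin{cases}
0&\text{if $n$ is even,}\\
4&\text{if $n=5$,}\\
\varphi(K)&\text{if $n\geq7$ is odd.}
\end{cases}
\]
\end{corollary}

For $n=4,\ldots,9$ the values are $40,50,46,54,52,66$. Since
$\Phi(K)\sim3K^2/\pi^2$, they are asymptotic to $3n^2/(2\pi^2)$.

\subsection{Necessary conditions}

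The first condition is~\cite[Section~3.2]{EHR}.

\begin{lemma}
\label{l_five}
If $n\geq4$ and a triangulation obeys a system of rules, then the system
belongs to one of the three classes.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l_match}(c) to $I=\{1,3,5\}$ and $J=\{2,4\}$. If neither
$THTH$ nor $HTHT$ nests, the resulting face contains $(1,2)$ and $(5,4)$, so
$THHT$ does not cross. If both nest, it contains $(1,4)$ and $(5,2)$, so
$THHT$ crosses. The rule for $HTTH$ follows by duality.
\end{proof}

Given the tails and heads of a matching and a real number $x$ that is not one
of them, let $\ell(x)$ be the number of heads minus the number of tails to
the left of $x$. This equals the number of backward arrows containing $x$
minus the number of forward arrows containing $x$. Hence the matching has at
least $\mu=\max_x\ell(x)\geq0$ backward arrows.

\begin{lemma}
\label{l_shape}
Let $\sigma$ be a matching with $s$ backward arrows that obeys a system in
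one of the three classes.
\begin{enumerate}[(a)]
\item If $THHT$ and $HTTH$ cross, then the backward arrows use the first $s$
heads and the last $s$ tails, and $\sigma$ is determined by its tails, its
heads and $s$.
\item If the system is in the Simion class and $s>\mu$, then the system is
exceptional. If moreover it is $NC$, then $\sigma$ contains a copy of
$B(3,2)$.
\item If the system is not exceptional, then $\sigma$ is determined by its
tails and heads.
\end{enumerate}
\end{lemma}
\begin{proof}
A matching of forward arrows obeying the $TTHH$ rule is determined by its
tails and heads. It is order preserving if $TTHH$ crosses, and it is the
usual matching of parentheses if $TTHH$ nests. The same holds for backward
arrows. So $\sigma$ is determined once we know which nodes belong to backward
arrows.

(a) A forward head to the left of a backward head gives a disjoint pair with
word $THHT$. Thus if $THHT$ crosses, the backward heads come first. The
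argument for $HTTH$ and the tails is symmetric.

(b) Since $HTHT$ nests, any two backward arrows meet. The intersection of all
of them is an interval $[x,y]$, where $(i,x)$ and $(y,j)$ are backward arrows
of $\sigma$. Since $s>\mu$, the forward arrows cover $[x,y]$. No forward
arrow contains a backward arrow, as $THTH$ does not nest. So a forward arrow
containing $x$ crosses $(i,x)$, and $THHT$ crosses. Likewise $HTTH$ crosses.
If $TTHH$ crosses, the system is $CN$ or $CC$. Otherwise no two forward
arrows cross, so a single forward arrow $(u,v)$ contains $[x,y]$. Then
$j<u<x<y<v<i$, and our three arrows form a copy of $B(3,2)$. Its backward
arrows cross, so the system is $NC$.

(c) In the lex class every forward arrow is disjoint from every backward
arrow. A node therefore belongs to a backward arrow exactly when $\ell$ is
positive immediately to its left or right. In the revlex class any two arrows
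meet, so the first half of the nodes are the left ends of the arrows. This
determines the direction of the arrow at each node. In the Simion class
$s=\mu$ by (b). If $THHT$ crosses, the backward heads are the first $s$
heads. Otherwise no forward arrow contains a backward head. As the backward
arrows have a common point, the $r$th backward head is then the node at which
$\ell$ first reaches $r$. The tails are found symmetrically.
\end{proof}

\begin{lemma}
\label{l_gap}
For a uniform triangulation obeying $NC$, $CN$ or $CC$ we have
$b_k\leq a_k+1$ whenever $2k\leq n$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l_match}(c) to nodes with word $(TH)^kT$. Omitting the last
tail, respectively the first, gives two matchings in one face. If
$b_k\geq a_k+2$, then by Lemma~\ref{l_shape}(a) the former has a forward
arrow with head $h_{a_k+1}$ and the latter has a backward arrow with head
$h_{a_k+2}$. This pair violates the $THHT$ rule.
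\end{proof}

\subsection{One regular triangulation for each system}

\begin{proposition}
\label{p_base}
Each of the $40$ systems in the three classes is obeyed by a regular uniform
triangulation, which we call its \emph{base triangulation}. In the Simion
class its profile is $(a_k,b_k)=(0,1)$ for all $k$.
\end{proposition}
\begin{proof}
Give an arrow with nodes $x<y$ the height
\begin{equation}
\label{e_height}
\begin{cases}
\epsilon_1xy&\text{if it is forward,}\\
\gamma+\alpha x+\beta y+\epsilon_2xy&\text{if it is backward,}
\end{cases}
\end{equation}
where $|\alpha|=|\beta|=\delta$, $|\epsilon_1|=|\epsilon_2|=\delta^2$,
$\gamma\in\{0,1\}$ and $\delta>0$ is small. Comparing the two diagonals on
nodes $w<x<y<z$, we find:
\[
\begin{array}{ll}
TTHH\text{ crosses}\iff\epsilon_1<0,&HHTT\text{ crosses}\iff\epsilon_2<0,\\
THHT\text{ crosses}\iff\alpha>0,&HTTH\text{ crosses}\iff\beta<0,\\
THTH\text{ nests}\iff\gamma+\alpha x+\beta y<0,\quad&
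HTHT\text{ nests}\iff\gamma+\beta x+\alpha y>0.
\end{array}
\]
Choose the signs according to the first four rules. Take $\gamma=0$ in the
lex and revlex classes and $\gamma=1$ in the Simion class. The resulting
triangulation obeys the system. If $\gamma=1$, each of its matchings has as
few backward arrows as its word allows. This gives the profile, and
uniformity follows from Lemma~\ref{l_shape}(a) and (c).
\end{proof}

For a non-exceptional system, Lemma~\ref{l_shape}(c) shows that every
matching obeying the rules is a face of the base triangulation. That
triangulation is thus flag, and it is the only one obeying the system. On the
other hand, $A(3,0)$ and $A(3,1)$ both obey $CN$ and $CC$, while $B(3,1)$ and
$B(3,2)$ both obey $NC$. Only one matching in each pair can be a face, so for
$n\geq5$ no triangulation obeying an exceptional system is flag.

It remains to prove the assertions of Theorem~\ref{t_main} on (1)--(3). By
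Lemmas~\ref{l_match}(b) and~\ref{l_shape}(a), the description of the faces
given there follows from this property:
\begin{itemize}
\item[$(*)$] Every matching that obeys the rules and is not a face contains
an alternating matching that is not a face.
\end{itemize}

\section{The systems $NC$ and $CN$}
\label{s_nest}

\subsection{The system $NC$}

\begin{proposition}
\label{p_NC}
Theorem~\ref{t_main} holds for $NC$, and the triangulations listed in {\rm(1)}
are regular.
\end{proposition}
\begin{proof}
The base triangulation has slope $1/(K+1)$ and contains no copy of $B(3,2)$.
By Lemma~\ref{l_shape} its matchings are exactly those that obey the rules
and have $s=\mu$, and all other matchings obeying the rules contain a copy of
$B(3,2)$. This proves $(*)$.

Any other uniform triangulation obeying $NC$ must therefore contain $B(3,2)$,
so $b_3=2$. Lemma~\ref{l_shape}(b) gives $a_3=0$, and Lemma~\ref{l_gap}
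forces $n=5$. By Lemma~\ref{l_shape}(b) again, its matchings are those of the
base triangulation with $B(3,1)$ replaced by $B(3,2)$, and $(*)$ holds.

To construct it, modify~\eqref{e_height} for $n=5$. Add $2/3$ to the height
of $(6,1)$, and subtract $2/3$ from the height of each arrow $(i,j)$ with
$i\leq2$ and $j\geq5$. On a square with word $TTHH$, $HHTT$, $THHT$ or $HTTH$
the change weakly favors the selected diagonal. For $THTH$ and $HTHT$ it
favors the other diagonal by at most $2/3$, against a margin of
$1+O(\delta)$. So the rules are still obeyed. Now $B(3,2)$ has height
$4/3+O(\delta)$ and $B(3,1)$ has height $5/3+O(\delta)$, so $B(3,1)$ is no
longer a face. The triangulation is uniform, since a matching with three
arrows uses all six nodes.
\end{proof}

\subsection{The system $CN$}

Fix $m\geq3$. For given tails and heads and for $0\leq s\leq k$ put
\[
E_s=\{(t_i,h_{i+s}):1\leq i\leq k-s\},\qquad
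\sigma_s=E_s\cup\{(t_{k+1-i},h_i):1\leq i\leq s\}.
\]
By Lemma~\ref{l_shape}(a), a matching that obeys $CN$ and has $s$ backward
arrows equals $\sigma_s$. Call a set of arrows \emph{good} if all its arrows
are forward and no $m$ of them are pairwise disjoint. We will repeatedly use
the following observation.
\begin{itemize}
\item[(G)] If $E'$ is good, and for each $(t,h)\in E$ there is
$(t',h')\in E'$ with $t\leq t'$ and $h'\leq h$, then $E$ is good.
\end{itemize}
In particular, if $E_s$ is good then so is $E_{s+1}$. Note that
$E_k=\emptyset$ is good. Let $\Cc_m$ be the class of matchings $\sigma_s$ in
which $s$ is least with $E_s$ good.

\begin{proposition}
\label{p_chain}
The class $\Cc_m$ defines a uniform triangulation obeying $CN$ with slope
$1/m$.
\end{proposition}
\begin{proof}
To apply Lemma~\ref{l_blow}, delete an arrow from $\sigma_s\in\Cc_m$, and use
primes for the remaining nodes. The result is $\sigma'_{s'}$, where $s'=s$ if
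the arrow lies in $E_s$ and $s'=s-1$ otherwise. The set
$E'_{s'}\subseteq E_s$ is good. Suppose that $s'\geq1$ and that $E'_{s'-1}$
is good as well.

If the deleted arrow is $(t_j,h_{j+s})\in E_s$, then $E'_{s-1}$ arises from
$E_{s-1}$ by replacing $(t_j,h_{j+s-1})$ and $(t_{j+1},h_{j+s})$ with
$(t_{j+1},h_{j+s-1})$. Otherwise $E'_{s-2}$ consists of the arrows
$(t'_i,h'_{i+s-2})$ for $1\leq i\leq k-s+1$, where $t_i\leq t'_i$ and
$h'_{i+s-2}\leq h_{i+s-1}$. In both cases $E_{s-1}$ is good by (G), a
contradiction. Thus $\Cc_m$ is closed under taking subsets, and
Lemma~\ref{l_blow} applies.

The matching $\sigma_s\in\Cc_m$ has exactly $s$ backward arrows. Indeed, if
$s\geq1$ and $(t_{k+1-s},h_s)$ were forward, then (G) applied to this single
arrow would make $E_{s-1}$ good. For $k=2$ we get $s=0$ on $THTH$ and $TTHH$,
$s=2$ on $HHTT$, and $s=1$ on the other three words. These are the rules $CN$.

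On $(TH)^k$ two arrows of $E_s$ are disjoint when their indices differ by
more than $s$. So $E_s$ is good exactly when $k-s\leq(m-1)(s+1)$, and
$a_k=\lfloor k/m\rfloor$. On $(HT)^k$ we need $s\geq1$, and two arrows are
disjoint when their indices differ by at least $s$. The condition becomes
$k-s\leq(m-1)s$, and $b_k=\lceil k/m\rceil$.
\end{proof}

\begin{lemma}
\label{l_chain}
A matching that obeys $CN$ and is not in $\Cc_m$ contains a copy of $A(m,0)$,
or a copy of $A(r,1)$ with $2\leq r<m$.
\end{lemma}
\begin{proof}
Let the matching be $\sigma_s$, with $s$ backward arrows. If $E_s$ is not
good, it contains a copy of $A(m,0)$. Otherwise $s\geq1$ and $E_{s-1}$ is
good. Deleting the outer $s-1$ backward arrows, we may assume that $s=1$ and
that $E_0$ is good.

Put $i_0=0$ and let $i_j$ be the number of tails to the left of
$h_{i_{j-1}+1}$. Since $t_i<h_i$ for all $i$, this sequence increases until
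it reaches $i_r=k$. The arrows $(t_{i_j+1},h_{i_j+1})\in E_0$ with
$0\leq j<r$ are pairwise disjoint, so $r<m$. Also $r\geq2$ because
$h_1<t_k$. We have
\[
t_{i_1}<h_1<t_{i_2}<h_{i_1+1}<\cdots<t_{i_r}<h_{i_{r-1}+1}.
\]
Hence the arrows $(t_{i_j},h_{i_j+1})$ with $1\leq j<r$, together with
$(t_k,h_1)$, form a copy of $A(r,1)$ in $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main} for $CN$]
Proposition~\ref{p_chain} gives existence and Lemma~\ref{l_chain}
gives $(*)$. Let $\triangle$ be any uniform triangulation obeying $CN$. Let
$m$ be least such that $A(m,0)$ is not a face, with $m=K+1$ if $A(K,0)$ is a
face. Then $m\geq3$. For $2\leq r<m$ the matching $A(r,0)$ is a face, so
$A(r,1)$ is not. By Lemma~\ref{l_chain} all matchings in $\triangle$ lie in
$\Cc_m$, so $\triangle$ is the triangulation defined by $\Cc_m$.
\end{proof}

\section{The system $CC$}
\label{s_rot}

\subsection{Rotation triangulations}

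The following inequality underlies Poincar\'e's rotation number.

\begin{lemma}
\label{l_rot}
Let $F:\mathbb{R}\to\mathbb{R}$ be nondecreasing with $F(x+1)=F(x)+1$.
Suppose that its iterates satisfy $F^r(x)\geq x+a$ and $F^q(y)\leq y+p$ for
some reals $x,y$, integers $a,p$ and positive integers $r,q$. Then
$a/r\leq p/q$.
\end{lemma}
\begin{proof}
Adding an integer to $y$, we may assume $x\leq y$. For all $j\geq1$ we then
have $x+jqa\leq F^{jqr}(x)\leq F^{jqr}(y)\leq y+jrp$.
\end{proof}

Place the nodes of a nonempty matching in $(0,1)$, keeping their order.
Extend the tails and heads by $t_{i+k}=t_i+1$ and $h_{i+k}=h_i+1$. For
$s\in\mathbb{Z}$ define the step function
\[
F_s(x)=h_{i+s}\qquad\text{for }t_i\leq x<t_{i+1}.
\]
The \emph{lift} of a matching $\sigma$ sends $t+j$ to $h+j$ for each forward
arrow $(t,h)$, and to $h+j+1$ for each backward arrow $(t,h)$, where
$j\in\mathbb{Z}$. It moves each point to the right by less than $1$. Call
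$\sigma$ \emph{cyclic} if its lift is increasing. The lift is then
$t_i\mapsto h_{i+s}$, where $s$ is the number of backward arrows. By
Lemma~\ref{l_shape}(a), every matching obeying $CC$ is cyclic.

For cyclic $\sigma$ put $L_\sigma=F_s$ and $U_\sigma=F_{s+1}$. Thus
$L_\sigma(x)$ is the image of the last tail $\leq x$ under the lift, and
$U_\sigma(x)$ is the image of the first tail $>x$. A nonempty subset
$\tau\subseteq\sigma$ is again cyclic, and
\begin{equation}
\label{e_mono}
L_\tau\leq L_\sigma\leq U_\sigma\leq U_\tau.
\end{equation}
Moreover, $L_\tau(x)=L_\sigma(x)$ whenever $L_\sigma(x)$ is a head of $\tau$
modulo $1$.

\begin{definition}
Let $\theta=p/q\in(0,1)$ be a fraction in lowest terms. A cyclic matching
$\sigma$ is \emph{fast} for $\theta$ if $L_\sigma^q(0)>p$, and \emph{slow}
for $\theta$ if $U_\sigma^q(0)<p$. The class $\M_\theta$ consists of the
empty matching and the cyclic matchings that are neither fast nor slow.
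\end{definition}

These conditions depend only on the order of the nodes. The values of $F_s$
are heads, so they are neither integers nor tails. The reflection
$x\mapsto1-x$ of the nodes takes $\sigma$ to a cyclic matching $\sigma'$ with
$L_{\sigma'}(x)=1-U_\sigma(-x)$ away from the tails. Hence $\sigma$ is slow
for $\theta$ exactly when $\sigma'$ is fast for $1-\theta$.

\begin{proposition}
\label{p_rot}
The class $\M_\theta$ defines a uniform triangulation $\triangle^\theta$ with
slope $\theta$. If $\theta<1/2$ then $\triangle^\theta$ obeys $CC$.
\end{proposition}
\begin{proof}
By~\eqref{e_mono} the class is closed under taking subsets. Fix the tails and
heads. The number $F_s^q(0)$ is nondecreasing in $s$, and $F_{s+k}=F_s+1$. So
exactly one integer $s$ satisfies
\[
F_s^q(0)<p<F_{s+1}^q(0).
\]
We claim that $t_i<h_{i+s}<t_i+1$ for all $i$. If $h_{i+s}<t_i$, then
$F_{s+1}(h_{i+s})\leq h_{i+s}$, and Lemma~\ref{l_rot} gives $\theta\leq0$. If
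$h_{i+s}>t_i+1$, then $F_s(t_i)\geq t_i+1$, and the lemma gives
$\theta\geq1$. This proves the claim, so $t_i\mapsto h_{i+s}$ is the lift of
a matching. It is the only member of $\M_\theta$ with these tails and heads,
and Lemma~\ref{l_blow} applies.

Note that $h_j<p$ exactly when $j\leq kp$. For $(TH)^k$ we have
$F_s^q(0)=h_{qs}$, which gives $a_k=\lfloor k\theta\rfloor$. For $(HT)^k$ we
have $F_s^q(0)=h_{q(s-1)+1}$, which gives $b_k=\lceil k\theta\rceil$. If
$\theta<1/2$ then $(a_2,b_2)=(0,1)$, so $HTHT$ nests and $THTH$ does not. For
the other four words of length four, only the crossing matching is cyclic.
\end{proof}

\subsection{Minimal non-faces}

Suppose that $\sigma$ is fast for $p/q$, and keep only the arrows whose heads
are $L_\sigma(0),\ldots,L_\sigma^q(0)$ modulo $1$. This does not change these
$q$ iterates. We conclude:
\begin{itemize}
\item[(F)] A matching that is fast for $p/q$ has a subset with at most $q$
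arrows that is fast for $p/q$.
\end{itemize}

\begin{lemma}
\label{l_alt}
Let $\sigma\notin\M_\theta$ be a cyclic matching all of whose proper subsets
lie in $\M_\theta$. Then $\sigma$ is alternating.
\end{lemma}
\begin{proof}
By reflection we may assume that $\sigma$ is fast for $\theta=p/q$. By (F) it
has $k\leq q$ arrows. The function $L_\sigma$ induces a map from the set of
$k$ heads modulo $1$ to itself. If $\sigma$ is not alternating, then two
cyclically consecutive nodes are heads, and this map is not injective. It
therefore has a cycle of some length $r<k$. Thus $L_\sigma^r(y)=y+a$ for a
head $y$ and an integer $a$.

The arrows with heads in this cycle form a proper subset $\tau$, and
$L_\tau^r(y)=y+a$. We have $L_\tau^q(0)<p<L_\sigma^q(0)$. Applying
Lemma~\ref{l_rot} to $L_\tau$ and to $L_\sigma$ gives $a/r=p/q$. This is
impossible, since $r<q$ and $p/q$ is in lowest terms.
\end{proof}

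Thus $\triangle^\theta$ satisfies $(*)$ for $\theta<1/2$. The lemma also
shows that the members of $\M_\theta$ with at most $k$ arrows depend only on
the cell of order $k$ containing $\theta$.

\begin{lemma}
\label{l_cell}
Let $C$ be a cell of order $k-1\geq1$ and let $\theta\in C$ be rational. Let
$\sigma$ be $A(k,s)$ or $B(k,s)$, and suppose that all proper subsets of
$\sigma$ lie in $\M_\theta$. Then $\sigma\in\M_{\theta'}$ for some rational
$\theta'\in C$.
\end{lemma}
\begin{proof}
Put $\Theta=[s/k,(s+1)/k)$ for $A(k,s)$ and $\Theta=((s-1)/k,s/k]$ for
$B(k,s)$. By the proof of Proposition~\ref{p_rot}, $\sigma$ lies in
$\M_{\theta'}$ when $\theta'\in\Theta$, and it is fast when $\theta'$ is to
the left of $\Theta$. Suppose that $\Theta\cap C=\emptyset$. By reflection we
may assume that $\Theta$ is to the right of $C$. Write $\sup C=p/q$ in lowest
terms, so that $q<k$ and $\theta\leq p/q<1$.

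If $p/q\notin\Theta$, then $\sigma$ is fast for $p/q$. By (F) so is a proper
subset $\tau$. Since $\tau\in\M_\theta$, we have $\theta\neq p/q$, and
Lemma~\ref{l_rot} applied to $L_\tau$ gives $p/q\leq\theta$. This is a
contradiction.

If $p/q\in\Theta$, then $\theta<p/q=\min\Theta$. So $\sigma=A(gq,gp)$ for
some integer $g\geq2$. The arrows with tails $t_g,t_{2g},\ldots,t_{qg}$ form
a copy of $A(q,p)$. It is a proper subset, and it is not in $\M_\theta$
because $\lfloor q\theta\rfloor<p$. This is again a contradiction.
\end{proof}

\subsection{Completing the classification}

The \emph{cyclic shift} $i\mapsto i+1$ of the nodes modulo $n+1$ is a symmetry
of $P_n$.

\begin{proposition}
\label{p_twist}
Let $n+1=2K\geq6$, $0<p<K/2$ and $\gcd(p,K)=1$. The cyclic shift of
$\triangle^{p/K}$ is a uniform triangulation that obeys $CC$, satisfies $(*)$
and has the twisted profile of slope $p/K$.
\end{proposition}
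\begin{proof}
The rules $CC$ say that two arrows cross unless their word is alternating, in
which case each tail is joined to the cyclically next head. So the shift
preserves the rules, and it preserves $(*)$. It takes a matching that avoids
the node $n+1$ to a copy of itself. On matchings that use this node, it
exchanges copies of $A(k,s)$ with copies of $B(k,s+1)$. For $k<K$ we have
$b_k=a_k+1$, so the set of alternating matchings with $k$ arrows in the
triangulation is unchanged. The faces $A(K,p)$ and $B(K,p)$ become $B(K,p+1)$
and $A(K,p-1)$. Uniformity now follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main} for $CC$]
Every cell contains a rational number. So each profile in (3) belongs to a
triangulation constructed above, and that triangulation satisfies $(*)$. Any
uniform triangulation with the same rules and profile is contained in it,
hence equal to it. It remains to show that the profile of a uniform
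triangulation $\triangle$ obeying $CC$ is listed in (3).

The first two entries agree with those of any slope in $(0,1/2)$. Let
$3\leq k\leq K$, and suppose that the first $k-1$ entries agree with those of
the slopes in a cell $C\subseteq(0,1/2)$ of order $k-1$. Fix a rational
$\theta\in C$. By Lemma~\ref{l_alt}, all matchings in $\triangle$ with fewer
than $k$ arrows lie in $\M_\theta$. Lemma~\ref{l_cell} therefore gives
\[
a_k=\lfloor k\theta'\rfloor,\qquad b_k=\lceil k\theta''\rceil
\qquad\text{for some }\theta',\theta''\in C.
\]
If $C$ is also a cell of order $k$, the induction continues with $C$.
Otherwise $C$ is an open interval containing a reduced fraction $p/k$. There
is only one, since $p/k<p/(k-1)<(p+1)/k$. Thus $a_k\in\{p-1,p\}$ and
$b_k\in\{p,p+1\}$. The pairs $(p-1,p)$, $(p,p)$ and $(p,p+1)$ belong to the
three cells of order $k$ in $C$, and the induction continues with that cell.
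For the pair $(p-1,p+1)$, Lemma~\ref{l_gap} forces $n+1=2k$. Then $k=K$ and
the profile is twisted.
\end{proof}

\section{Distinct triangulations}
\label{s_iso}

\begin{theorem}
For $n\geq6$ the non-flag uniform triangulations of $\partial P_n$ fall into
exactly $K+\Phi(K)-1$ isomorphism classes of simplicial complexes. They are
represented by the triangulations in {\rm(1)--(3)} of Theorem~\ref{t_main}
whose profiles are not twisted.
\end{theorem}
\begin{proof}
By duality and Proposition~\ref{p_twist} it suffices to distinguish these
representatives. Each arrow has $2n-2$ neighbors sharing a node with it. The
number $\varepsilon$ of its other neighbors is its \emph{excess
degree}~\cite{EHR}. Suppose that there are $x$ nodes to the left of the
arrow, $y$ strictly between its ends and $z$ to the right. The rules give
\[
\varepsilon=y(x+z)+\eta+
\begin{cases}
\binom{x+z}{2}&\text{for a forward arrow,}\\
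\binom{y}{2}&\text{for a backward arrow.}
\end{cases}
\]
Here $\eta=y(x+z)$ if arrows of this direction cross, and
$\eta=xz+\binom y2$ if they nest. The number of arrows with $\varepsilon=0$
is thus $n$ for $NC$, $3$ for $CN$ and $n+1$ for $CC$. This separates the
three systems.

\emph{The system $CN$.} By Lemma~\ref{l_chain}, for $m\leq K$ the largest
minimal non-faces are the copies of $A(m,0)$. For $m=K+1$ they are the copies
of $A(K,1)$. Indeed, $A(K,1)$ lies in $\Cc_K$, which agrees with $\Cc_{K+1}$
on matchings with fewer than $K$ arrows. So only $m=K$ and $m=K+1$ remain to
be separated. For $m=K$ all arrows of the minimal non-face
$\{(1,2),(3,4),\ldots,(2K-1,2K)\}$ have $\varepsilon=\binom{n-1}2$. A forward
arrow in a copy of $A(K,1)$ has $y\in\{2,3\}$, so its excess degree is larger
by $y(n-1-y)-\binom y2>0$.

\emph{The system $CC$.} We first show that isomorphisms preserve length. An
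arrow of length $n-v$ has $\varepsilon=v(4n-5-3v)/2$. For $n\geq6$ and
$0\leq v<n$, the values at $v=0$ and $v=1$ are not taken elsewhere. So the
lengths $n$ and $n-1$ are preserved. Let $(i,j)$ have length $d\leq n-2$. Its
neighbors of length $n-1$ are the arrows $(u+1,u-1)$, modulo $n+1$, with
$u\in\{i-1,j+1\}$ and, if $d\geq2$, with $u\in\{i,j\}$. There are two of them
if $d=1$ and four otherwise, so length $1$ is preserved. Finally, if
$2\leq d\leq n-2$, the arrow has exactly $n+1-d$ neighbors of length $1$.

Consider two slopes with different profiles, and let $k$ be the first index
at which they differ. They lie in one cell $C$ of order $k-1$, which contains
a reduced fraction $p/k$. The sum $a_k+b_k$ takes different values on the
three cells of order $k$ in $C$. By Lemmas~\ref{l_alt} and~\ref{l_cell}, the
minimal non-faces with $k$ arrows are the copies of $A(k,2p-1-a_k)$ and
$B(k,2p+1-b_k)$. A matching with $s$ backward arrows has total length
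$\sum h_i-\sum t_i+(n+1)s$. The total length of all these minimal non-faces
therefore determines $a_k+b_k$, and it distinguishes the two triangulations.
\end{proof}

\section{Regularity}
\label{s_reg}

The geometry of the uniform flag triangulations is raised as a question at
the end of~\cite{EHR}. Proposition~\ref{p_base} shows that all of them are
regular. Most of the others are not.

\begin{theorem}
\label{t_reg}
Let $n\geq5$. A uniform triangulation obeying $NC$, $CN$ or $CC$ is regular
if and only if $a_{K-1}=0$. Hence the number of regular uniform
triangulations of $\partial P_n$ is $50$ for $n=5$, $46$ for even $n\geq6$,
and $48$ for odd $n\geq7$.
\end{theorem}
\begin{proof}
Suppose that $a_{K-1}>0$ and that a height function $c$ induces the
triangulation. Let $m$ be least with $a_m>0$. By Theorem~\ref{t_main} we have
$3\leq m\leq K-1$, and $A(m,1)$ and $A(m-1,0)$ are faces. Take nodes
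$t_0<h_0<t_1<h_1<\cdots<t_m<h_m$ and delete, in turn, the four sets
\[
\{h_{m-1},t_m\},\quad\{h_0,t_1\},\quad\{t_1,h_1,t_m,h_m\},\quad
\{t_0,h_0,t_{m-1},h_{m-1}\}.
\]
The remaining word is $(TH)^k$ with $k=m,m,m-1,m-1$, respectively. Let
$D_1,\ldots,D_4$ be the height of $A(k,1)$ minus that of $A(k,0)$ on the
remaining nodes. Then $D_1,D_2<0$ and $D_3,D_4>0$. Write
$c_{i,j}=c(t_i,h_j)$ and
\begin{gather*}
S=\sum_{i=0}^{m-1}c_{i,i+1}-\sum_{i=0}^mc_{i,i},\qquad
u=c_{0,2}+c_{1,1}-c_{0,1}-c_{1,2},\\
v=c_{m-2,m}+c_{m-1,m-1}-c_{m-2,m-1}-c_{m-1,m},\\
w=c_{m-1,0}+c_{m,m}-c_{m-1,m},\qquad w'=c_{m,1}+c_{0,0}-c_{0,1}.
\end{gather*}
Then $D_1=S+v+w$, $D_2=S+u+w'$, $D_3=S+u+w$ and $D_4=S+v+w'$. So
$D_1+D_2=D_3+D_4$, a contradiction.

Conversely, let $a_{K-1}=0$. By Propositions~\ref{p_base} and~\ref{p_NC} we
need only treat the following cases, in all of which $(a_k,b_k)=(0,1)$ for
$k<K$. In each case we choose a set $X$ of arrows.
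\begin{center}
\begin{tabular}{c|c|l}
Rules&$(a_K,b_K)$&$X$\\ \hline
$CN$ or $CC$&$(1,1)$&forward arrows of length at most $2$\\
$CC$&$(1,2)$&all arrows of length at most $2$\\
$CC$, $n$ odd&$(0,2)$&arrows of length $1$ with even tail
\end{tabular}
\end{center}
Let $\lambda=1/(K-3/4)$. Add to~\eqref{e_height} a penalty of $\lambda$ for
each arrow of $X$ of length $1$, and of $\lambda/2$ for each arrow of $X$ of
length $2$.

The rules are still obeyed. For $THTH$ and $HTHT$ this holds because
$2\lambda<1$. The $HHTT$ rule of $CN$ involves no arrow of $X$. All other
rules select a crossing pair, which has no arrow of length $1$ and so has
penalty at most $\lambda$. If such a pair contains an arrow $(i,i+2)\in X$,
then $i+1$ is a node of its other arrow. The opposite diagonal then contains
$(i,i+1)$ or $(i+1,i+2)$, which has penalty $\lambda$.

Consider a matching of the base triangulation. Every other matching with the
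same tails and heads that obeys the rules has more backward arrows. So the
base matching remains a face if its penalty is at most $(K-1)\lambda<1$. A
larger penalty requires $K$ arrows of $X$, at most one of which has length
$2$. Since $n+1\leq2K+1$, this happens exactly for the copies of $A(K,0)$ in
the first case, of $A(K,0)$ and $B(K,1)$ in the second, and of $B(K,1)$ in
the third. Their penalty is at least $(K-1/2)\lambda>1$. The matchings
$A(K,1)$ and $B(K,2)$ have one more backward arrow and no penalty, so they
take their place. We obtain a uniform triangulation with the required
profile.

Besides the $40$ base triangulations we have thus found three regular
triangulations and their duals. There is one more dual pair when $n$ is odd,
and a further one when $n=5$.
\end{proof}

Call a sequence $(\triangle_n)_{n\geq1}$ of uniform triangulations of the
$\partial P_n$ \emph{coherent} if each $\triangle_n$ is the restriction of
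$\triangle_{n+1}$ to $V_n$.

\begin{corollary}
There are continuum many coherent sequences. Exactly $40$ of them consist of
regular triangulations, one for each system in the three classes.
\end{corollary}
\begin{proof}
For the system $CC$, each real slope in $(0,1/2)$ gives a coherent sequence,
from which the slope is recovered as $\lim a_k/k$. If a sequence obeying
$NC$, $CN$ or $CC$ consists of regular triangulations, then $a_k=0$ for all
$k$ by Theorem~\ref{t_reg}, and $b_k=1$ by Lemma~\ref{l_gap}. So it is the
sequence of base triangulations.
\end{proof}

\section{Triangulations with uniform edges}
\label{s_edges}

We now ask only that a triangulation obey a system of rules, with $n\geq4$.
By Lemma~\ref{l_five} and Theorem~\ref{t_main} it remains to treat $NC$, $CN$
and $CC$. We view triangulations as sections of a complex of one higher
dimension, as is done for cyclic polytopes in~\cite{ER,Rambau}.

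Fix one of these systems. Let $\Gamma$ be the complex of admissible sets that
obey the four rules for $TTHH$, $HHTT$, $THHT$ and $HTTH$. A \emph{cycle} is
a face $Z$ of $\Gamma$ that is a cycle as an undirected graph. It is the
union of two matchings. As the proof below shows, one of them, $Z^+$, has
more backward arrows than the other, $Z^-$. Write $Y\prec Z$ if
$Y^+\cup Z^-\in\Gamma$. A set $D$ of cycles is an \emph{ideal} if $Y\prec Z$
and $Z\in D$ imply $Y\in D$.

\begin{theorem}
\label{t_edges}
The triangulations of $\partial P_n$ obeying the given system are in
bijection with the ideals that contain no cycle of length four.
\end{theorem}
\begin{proof}
Lift each arrow to $\partial P_n\times\mathbb{R}$, at level $1$ if it is
backward and at level $0$ otherwise. Each proper face of $P_n$ lifts to a
polytope. Let $Q$ be the union of these polytopes. We claim that $\Gamma$
triangulates $Q$.

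Let $(z,y)\in Q$. Among the representations of $z$ whose backward arrows have
total weight $y$, take one of least height~\eqref{e_height}. Its support lies
in $\Gamma$, since for each of the four words both diagonals have the same
number of backward arrows. For uniqueness, note that in a face of $\Gamma$
the backward heads weakly precede the forward heads, and the forward tails
weakly precede the backward tails. So $(z,y)$ determines the backward weight
and the forward weight at every node. Now apply Lemma~\ref{l_cycle} to each
direction separately, together with the first paragraph of the proof of
Lemma~\ref{l_shape}. This proves the claim.

Every cycle gives an affine dependence that the lift destroys, and the lift
adds only one coordinate. Hence $Z^+$ and $Z^-$ are well defined, and a face
of $\Gamma$ contains at most one cycle. The fiber of $Q$ over $z$ is an
interval. The complex $\Gamma$ divides it into points, lying in faces without
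cycles, and open segments, each labeled by the cycle in its face. Moving up a
segment labeled $Z$ transfers weight from $Z^-$ to $Z^+$. So the support of
its upper end contains $Z^+$, and that of its lower end contains $Z^-$. Read
upwards, the labels thus satisfy $Z_1\prec Z_2\prec\cdots$.

Let $D$ be an ideal. In each fiber the segments with labels in $D$ are those
below a certain level $g_D(z)$. Let $O_Z\subseteq Q$ be the open star of $Z$,
that is, the union of all segments labeled $Z$. We have $g_D(z)>y$ exactly
when the whole fiber lies above level $y$, or the fiber meets some $O_Z$ with
$Z\in D$ above level $y$. This is an open condition on $z$, because the ends
of the fiber vary continuously and the projection of a polytope onto its
image is an open map. Likewise $g_D(z)<y$ is an open condition, so $g_D$ is
continuous. Along the relative interior of a face without cycles, the labels
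immediately above and below do not change. The graph of $g_D$ is therefore a
closed union of open faces, hence a subcomplex of $\Gamma$. It projects to a
triangulation of $\partial P_n$. We recover $D$ as the set of cycles $Z$ with
$O_Z$ below the graph.

Conversely, a triangulation contained in $\Gamma$ lifts to the graph of a
continuous function $g$. Each $O_Z$ is connected and misses the graph. Let
$D$ be the set of cycles for which it lies below. Suppose that $Y\prec Z$,
$Z\in D$ and $Y\notin D$. Then the barycenter of $Y^+$ is strictly above the
graph and that of $Z^-$ is strictly below. So the relative interior of the
face $Y^+\cup Z^-$ meets the graph without being contained in it, which is
impossible. Thus $D$ is an ideal and $g=g_D$.

Finally, the cycles of length four are the squares with words $THTH$ and
$HTHT$. For such a cycle $Z$ the rules select $Z^-$, which lies on the graph
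exactly when $Z\notin D$.
\end{proof}

\begin{corollary}
For $K\geq6$, each of $CN$ and $CC$ is obeyed by at least
$2^{\binom{K}{\lfloor K/2\rfloor}}$ triangulations.
\end{corollary}
\begin{proof}
Let $k=\lfloor K/2\rfloor\geq3$, and let $S$ be a $k$-element subset of
$\{(1,2),(3,4),\ldots,(2K-1,2K)\}$. Add $1/(k-1/2)$ to the
heights~\eqref{e_height} of the arrows in $S$. As in the proof of
Theorem~\ref{t_reg}, the resulting triangulation obeys the rules, and $S$ is
the only one of these $k$-element subsets that is not a face. Since a
matching of forward arrows with word $(TH)^k$ is unique, the corresponding
function $g$ is positive at the barycenter of $S$ and zero at the barycenters
of the other subsets. A union of ideals is an ideal, and its function is the
pointwise maximum. Different families of subsets $S$ thus give different
triangulations.
\end{proof}

\section{Concluding remarks}

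Uniform triangulations are unavoidable. Given a triangulation of
$\partial P_N$, color each set of at most $n+1$ nodes by the triangulation
induced on it. If $N$ is large, Ramsey's theorem gives $n+1$ nodes on which
the induced triangulation is uniform, and so appears in
Theorem~\ref{t_main}.

In~\cite{EHR} it is shown that the numbers of faces with prescribed numbers
of forward and backward arrows depend, up to duality, only on the class of a
uniform flag triangulation. This fails without the flag hypothesis. For the
system $CN$, the number of faces consisting of forward arrows increases
strictly with $m$. It would be interesting to compute these refined face
numbers for $\triangle^\theta$ as a function of $\theta$.

We have not considered uniform polyhedral subdivisions, or root polytopes of
other types. Do rotation numbers govern these as well?

\end{document}
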